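# Slope meets Lasso without isoperimetry: a short proof of the optimal oracle bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bellec, Lecué and Tsybakov that the Lasso and Slope estimators satisfy sharp oracle inequalities with the minimax rate $(s/n)\log(p/s)$. Earlier proofs rest on the concentration of Gaussian measure. Here it is replaced by a projection on a convex set and the summation of a geometric series. The prediction and estimation bounds are recovered with the original constants, tuning parameters and design conditions, and they hold with higher probability. Only the Laplace transform of the noise enters the argument, so that one proof covers Gaussian and subgaussian noise, with or without independence.

## 1. Introduction

A basic question about sparse linear regression is whether convex programs can be as accurate as the best possible estimator. For $s$-sparse vectors in $\mathbb R^p$ and $n$ observations, the minimax rate is $(s/n)\log(p/s)$, whereas the classical analysis of the Lasso [4] gives $(s/n)\log p$. The Slope estimator [5] was shown to close this gap for isotropic random designs in [9, 15]. Bellec, Lecué and Tsybakov [1] closed it for deterministic designs of restricted eigenvalue type, for both estimators, and at all confidence levels with the same tuning parameters.

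The core of [1] is a uniform bound on the stochastic error. Its proof estimates the median of a supremum through a dyadic union bound for order statistics. It then applies Gaussian concentration about the median [10, (1.4)], a consequence of the Gaussian isoperimetric inequality. Independent subgaussian noise needs a second proof, using symmetrization, contraction and Gaussian concentration.

Later treatments keep these tools. The streamlined version in [2] applies the same concentration theorem to general norms. The shorter route of [3] applies it directly to the prediction error, but gives neither the estimation bounds nor leading constant 1 for the squared error. Dependent noise is handled in [6] by generic chaining and majorizing measures. It can also be reached, up to unspecified constants, through subgaussian comparison theorems [7, 14].

In this paper, we prove the oracle inequalities of [1] without any of these tools. We project the standardized noise on an explicit convex set $K$ whose points have small sorted correlations with the columns of the design. The distance $d$ to this set turns out to satisfy the pointwise inequality

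$$
e^{d^2(r)/2}\le \sum_{k\ge1}3^{-k}\,\mathbb E\exp\big(r^TS_k-|S_k|_2^2/2\big),\qquad r\notin K, \tag{1.1}
$$

where $S_k$ is a sum of $k$ randomly chosen and randomly scaled columns. When $r$ is the noise, the $k$th term has mean at most $3^{-k}$, and Markov's inequality concludes. The approach has three further benefits:

- Subgaussian noise needs no separate argument, and its coordinates may be dependent.
- The failure probability $\delta_0/2$ of [1] improves to $\delta_0^3/2$.
- The Lasso, the adaptively tuned Lasso and Slope are all analyzed through one deterministic proposition.

Several ideas are borrowed. Averaging likelihood ratios is the method of mixtures [13], and summing random columns goes back to Maurey's empirical method [12]. Exponential moments of the squared distance to a set are a classical way of expressing concentration, see [11]. The exponential sum defining $K$ appears in [1, Proposition E.1]. The deterministic part condenses the argument of [1], which builds on [4, 8]. The step that we have not found in earlier work is inequality (1.1).

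## 2. Setting and organization of the paper

The data are $y=f+\xi$, with $f\in\mathbb R^n$ deterministic and $\xi$ random. We write $|\cdot|_q$ for the $\ell_q$ norm and $\|v\|_n=|v|_2/\sqrt n$. The design $X\in\mathbb R^{n\times p}$ is deterministic, and its columns satisfy $\|Xe_j\|_n\le1$. Our only assumption on the noise is that, for some $\sigma>0$,

$$
\mathbb E\exp(v^T\xi)\le\exp(\sigma^2|v|_2^2/2)\qquad\text{for all }v\in\mathbb R^n. \tag{2.1}
$$

The Gaussian noise $\mathcal N(0,\sigma^2I)$ of [1] satisfies (2.1) with equality.

Let $u_1^\sharp\ge\dots\ge u_p^\sharp$ be the ordered absolute values of the coordinates of $u\in\mathbb R^p$. Given weights $\lambda_1\ge\dots\ge\lambda_p\ge0$ with $\lambda_1>0$, put $|u|_*=\sum_j\lambda_ju_j^\sharp$ and consider any

$$
\hat\beta\in\operatorname*{argmin}_{\beta\in\mathbb R^p}\big(\|X\beta-y\|_n^2+2|\beta|_*\big). \tag{2.2}
$$

This is the Slope estimator. When all weights equal $\lambda$, it is the Lasso.

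Sections 3–6 state Theorems 4.1, 4.2, 5.1, 6.1 and 9.1 of [1], in the same or a stronger form. Appendices A–C contain the deterministic arguments. Appendix D contains the new probabilistic argument and can be read first. No result of [1] is used. We do not revisit its lower bounds, its comparison of design conditions or the $\ell_q$ variant of its adaptive procedure.

## Notation and preliminaries

The number of nonzero coordinates of $\beta$ is $|\beta|_0$. We use the rearrangement inequality $g^Tu\le\sum_jg_j^\sharp u_j^\sharp$. It shows that $|u|_*$ is the maximum of $\sum_j\lambda_j|u_{\phi(j)}|$ over permutations $\phi$, and hence is convex in $u$.

Set $A_0=4+\sqrt2$ and, for $\delta\in(0,1)$,

$$
\mu_j=\sigma\sqrt{\frac{\log(2p/j)}n},\qquad N(u)=\sum_{j=1}^p\mu_ju_j^\sharp,\qquad \nu(\delta)=\sigma\sqrt{\frac{\log(1/\delta)}n}.
$$

For $s\in\{1,\dots,p\}$ and $c_0>0$, let $\Lambda=(\sum_{j\le s}\lambda_j^2)^{1/2}$ and

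$$
\vartheta(s,c_0)=\inf\Big\{\frac{\|Xv\|_n}{|v|_2}:\ v\ne0,\ \ |v|_*\le(1+c_0)\Lambda|v|_2\Big\}. \tag{2.3}
$$

The condition $WRE(s,c_0)$ of [1] is $\vartheta(s,c_0)>0$. For equal weights, the constraint in (2.3) reads $|v|_1\le(1+c_0)\sqrt s\,|v|_2$, and we denote the infimum by $\theta(s,c_0)$. The condition $SRE(s,c_0)$ is $\theta(s,c_0)>0$. These constants do not increase with $s$ or $c_0$, and taking $v=e_1$ shows that they are at most 1.

Throughout, $\gamma\in(0,1)$, $\tau\in[0,1-\gamma)$, $\delta_0\in(0,1)$, and

$$
c_0(\tau)=\frac{1+\gamma+\tau}{1-\gamma-\tau}.
$$

## 3. Optimal rates for the Lasso

All error bounds below hold on the event of [1, Theorem 4.1], namely

$$
\Omega(\delta_0)=\Big\{\tfrac1n\xi^TXu\le A_0\max\big(N(u),\,\nu(\delta_0)\|Xu\|_n\big)\ \text{ for all }u\in\mathbb R^p\Big\}.
$$

**Theorem 3.1.** *Assume (2.1) and let $\delta\in(0,1)$. With probability at least $1-\delta/2$,*

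$$
\tfrac1n\xi^TXu\le2\sqrt2\,N(u)+\sqrt2\,\nu(\delta)\|Xu\|_n\qquad\text{for all }u\in\mathbb R^p. \tag{3.1}
$$

*In particular, $\mathbb P(\Omega(\delta_0))\ge1-\delta_0^3/2$.*

The proof is in Appendix D. We next state the oracle inequality for the Lasso.

**Theorem 3.2.** *Let $s\in\{1,\dots,p\}$ and assume $SRE(s,c_0(\tau))$. Let $\hat\beta$ be the Lasso estimator with*

$$
\lambda\ge\frac{A_0\sigma}\gamma\sqrt{\frac{\log(2ep/s)}n}, \tag{3.2}
$$

*and set*

$$
C_\tau=(1+\gamma+\tau)^2\max\Big(\frac{A_0^2\nu^2(\delta_0)}{\gamma^2\lambda^2s},\ \frac1{\theta^2(s,c_0(\tau))}\Big).
$$

*On $\Omega(\delta_0)$, for every $f\in\mathbb R^n$ and every $\beta$ with $|\beta|_0\le s$,*

$$
2\tau\lambda|\hat\beta-\beta|_1+\|X\hat\beta-f\|_n^2\le\|X\beta-f\|_n^2+C_\tau\lambda^2s. \tag{3.3}
$$

*If $f=X\beta^*$ with $|\beta^*|_0\le s$, then on the same event, for $1\le q\le2$,*

$$
|\hat\beta-\beta^*|_q\le\Big(\frac{C_\tau}{2\tau}\Big)^{2/q-1}\Big(\frac{C_0}{1+\gamma}\Big)^{2-2/q}\lambda s^{1/q}. \tag{3.4}
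$$

When $\tau=0$, the first factor in (3.4) is read as $+\infty$ for $q<2$ and as 1 for $q=2$. Theorem 3.2 is proved in Appendix B. It is exactly [1, Theorem 4.2], where the first term in the maximum is written $\log(1/\delta_0)/(s\log(1/\delta(\lambda)))$.

**Remark 1.** Take $\gamma=1/2$, $\tau=1/4$ and $\delta_0=(s/(2ep))^{s/\theta^2(s,7)}$. The remainder in (3.3) becomes $49\lambda^2s/(16\theta^2(s,7))$. With equality in (3.2) and $\theta(s,7)$ bounded away from zero, this has the optimal order $\sigma^2(s/n)\log(2ep/s)$. As $\hat\beta$ does not depend on $\delta_0$, bounds in expectation follow by integrating over the confidence level.

## 4. Adaptation of the Lasso to unknown sparsity

We recall the Lepski-type procedure of [1, Section 5]. Let $s_*$ be an integer with $2\le s_*\le p/(2e)$, and assume that $\theta_*=\theta(2s_*,7)>0$. Set

$$
\lambda(k)=2A_0\sigma\sqrt{\frac{\log(2ep/k)}n},\qquad w(k)=\frac{7\lambda(k)\sqrt k}{4\theta_*},
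$$

and let $\hat\beta_k$ be the Lasso estimator with parameter $\lambda(k)$.

Let $\mathcal K=\{2,4,8,\dots\}\cap[2,s_*]$, with largest element $\bar k$. Call $k\in\mathcal K$ *accepted* if $\|X(\hat\beta_k-\hat\beta_{k/2})\|_n\le2w(k)$. Define $\hat k$ as the smallest $k\in\mathcal K$ such that all elements of $\mathcal K\cap[k,\bar k]$ are accepted, and put $\hat k=\bar k$ if there is no such $k$. The estimators are $\hat s=\hat k/2$ and $\tilde\beta=\hat\beta_{\hat k}$.

**Theorem 4.1.** *Assume (2.1), and let $f=X\beta^*$ with $|\beta^*|_0\le s$ for some $s\in\{1,\dots,s_*\}$. With probability at least $1-\frac12(s/(2ep))^{3s}$,*

$$
\hat s\le s\qquad\text{and}\qquad\|X(\tilde\beta-\beta^*)\|_n\le19\,w(s).
$$

This implies [1, Theorem 5.1], where the failure probabilities are at least $2(\log_2p)^2(2s/p)^{2s}$. The proof, in Appendix C, needs no union bound because a single event serves all the estimators $\hat\beta_k$.

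## 5. Optimal rates for Slope

The following statement is [1, Theorem 6.1]. We use the convention $1/0=+\infty$.

**Theorem 5.1.** *Let $\hat\beta$ be the Slope estimator with weights $\lambda_j=A\mu_j$, where $A\ge A_0/\gamma$. Set*

$$
C'_\tau(s)=(1+\gamma+\tau)^2\max\Big(\frac{\log(1/\delta_0)}{s\log(2p/s)},\ \frac1{\vartheta^2(s,c_0(\tau))}\Big).
$$

*On $\Omega(\delta_0)$, for every $s\in\{1,\dots,p\}$, every $f\in\mathbb R^n$ and every $\beta$ with $|\beta|_0\le s$,*

$$
2\tau|\hat\beta-\beta|_*+\|X\hat\beta-f\|_n^2\le\|X\beta-f\|_n^2+C'_\tau(s)\sum_{j=1}^s\lambda_j^2. \tag{5.1}
$$

*If $f=X\beta^*$ with $|\beta^*|_0\le s$, then on the same event*

$$
2\tau|\hat\beta-\beta^*|_*\le C'_\tau(s)\sum_{j=1}^s\lambda_j^2,\qquad
|\hat\beta-\beta^*|_2\le\frac{C'_0(s)}{1+\gamma}\Big(\sum_{j=1}^s\lambda_j^2\Big)^{1/2}. \tag{5.2}
$$

The proof is in Appendix B. Since $\sum_{j\le s}\lambda_j^2\le A^2\sigma^2(s/n)\log(2ep/s)$, the optimal rate is attained without knowledge of $s$.

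**Remark 2.** The value $A_0=4+\sqrt2$ is kept for comparison with [1]. By (3.1), Theorems 3.2 and 5.1 also hold with $A_0=3\sqrt2$, on an event of probability at least $1-\delta_0/2$.

## 6. Subgaussian noise

The noise considered in [1, Theorem 9.1] satisfies (2.1) after a change of $\sigma$. We thus recover that theorem, with the constant 40 reduced to 6.

**Corollary 6.1.** *Instead of (2.1), assume that the $\xi_i$ are independent and centered, with $\mathbb E\exp(\xi_i^2/\sigma^2)\le e$. With probability at least $1-\delta_0/2$,*

$$
\tfrac1n\xi^TXu\le6\max\big(N(u),\,\nu(\delta_0)\|Xu\|_n\big)\qquad\text{for all }u\in\mathbb R^p.
$$

*Proof.* We use a standard computation, cf. [16, Section 2.5]. Put $Z=\xi_i/\sigma$. For $|t|\le1$, the inequality $e^x\le x+e^{x^2}$ and Jensen's inequality give $\mathbb Ee^{tZ}\le\mathbb Ee^{t^2Z^2}\le e^{t^2}$. For $|t|>1$, the inequality $tZ\le(t^2+Z^2)/2$ gives $\mathbb Ee^{tZ}\le e^{(t^2+1)/2}\le e^{t^2}$. By independence, (2.1) holds with $\sqrt2\sigma$ in place of $\sigma$. Now apply (3.1). ∎

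## Appendix A. A deterministic bound for both estimators

**Proposition A.1.** *Let $s\in\{1,\dots,p\}$. Assume that $\vartheta(s,c_0(\tau))>0$ and that the weights satisfy*

$$
A_0^2\sum_{j\le s}\mu_j^2\le\gamma^2\Lambda^2,\qquad A_0\mu_j\le\gamma\lambda_j\quad\text{for }j>s. \tag{A.1}
$$

*Set $R_\tau=\max\big(A_0\nu(\delta_0)/\gamma,\ \Lambda/\vartheta(s,c_0(\tau))\big)$. On $\Omega(\delta_0)$, the estimator (2.2) satisfies, for every $f$ and every $\beta$ with $|\beta|_0\le s$,*

$$
2\tau|\hat\beta-\beta|_*+\|X\hat\beta-f\|_n^2\le\|X\beta-f\|_n^2+(1+\gamma+\tau)^2R_\tau^2. \tag{A.2}
$$

*If moreover $f=X\beta$, then $|\hat\beta-\beta|_2\le(1+\gamma)R_0^2/\Lambda$.*

*Proof.* Write

$$
u=\hat\beta-\beta,\qquad \rho=\|Xu\|_n,\qquad a=\Lambda|u|_2,\qquad b=\sum_{j>s}\lambda_ju_j^\sharp .
$$

Compare the objective in (2.2) at $\hat\beta$ and at $\hat\beta-\varepsilon u$, use the convexity of $|\cdot|_*$, and let $\varepsilon\downarrow0$. This gives $\frac1n(X\hat\beta-y)^TXu\le|\beta|_*-|\hat\beta|_*$, which is the same as

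$$
\|X\hat\beta-f\|_n^2-\|X\beta-f\|_n^2+\rho^2\le2\big(\tfrac1n\xi^TXu+|\beta|_*-|\hat\beta|_*\big).
$$

To bound the penalty terms, label the coordinates so that $|\beta_1|\ge\dots\ge|\beta_s|$, $\beta_j=0$ for $j>s$, and $|u_{s+1}|\ge\dots\ge|u_p|$. For $j>s$, at most $j-1$ coordinates of $u$ exceed $|u_j|$ in absolute value, so $|\hat\beta_j|=|u_j|\ge u_j^\sharp$. Hence

$$
|\hat\beta|_*\ge\sum_{j}\lambda_j|\hat\beta_j|\ge\sum_{j\le s}\lambda_j(|\beta_j|-|u_j|)+b\ge|\beta|_*-a+b.
$$

Cauchy–Schwarz and (A.1) also give $|u|_*\le a+b$ and $A_0N(u)\le\gamma(a+b)$. Therefore, on $\Omega(\delta_0)$,

$$
2\tau|u|_*+\|X\hat\beta-f\|_n^2-\|X\beta-f\|_n^2\le2\Delta-\rho^2, \tag{A.3}
$$

where $\Delta=(1+\tau)a-(1-\tau)b+\gamma\max(a+b,\,R_\tau\rho)$. There are two cases.

(i) If $a\le R_\tau\rho$, the maximum is at most $R_\tau\rho+b$, so $\Delta\le(1+\gamma+\tau)R_\tau\rho$.

(ii) If $a>R_\tau\rho$, the maximum equals $a+b$, so $\Delta=2a-(1-\gamma-\tau)(a+b)$. We also have $\|Xu\|_n<\vartheta(s,c_0(\tau))|u|_2$, so $u$ violates the constraint in (2.3). Thus $a+b\ge|u|_*>2a/(1-\gamma-\tau)$, and $\Delta<0$.

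In both cases $2\Delta-\rho^2\le(1+\gamma+\tau)^2R_\tau^2$, which proves (A.2).

If $f=X\beta$, apply the above with $\tau=0$. Then (A.3) reads $\rho^2\le\Delta$, which excludes case (ii). Case (i) gives $\rho\le(1+\gamma)R_0$ and $\Lambda|u|_2\le R_0\rho\le(1+\gamma)R_0^2$. ∎

## Appendix B. Proofs for the Lasso and Slope

*Proof of Theorem 3.2.* Since $s!\ge(s/e)^s$, we have $\sum_{j\le s}\log(2p/j)\le s\log(2ep/s)$. So (3.2) implies (A.1) for the weights $\lambda_j=\lambda$. Here $\Lambda^2=\lambda^2s$ and $(1+\gamma+\tau)^2R_\tau^2=C_\tau\lambda^2s$, so (A.2) is (3.3).

If $f=X\beta^*$, then $u=\hat\beta-\beta^*$ satisfies $2\tau|u|_1\le C_\tau\lambda s$ by (3.3), and $|u|_2\le C_0\lambda\sqrt s/(1+\gamma)$ by Proposition A.1. Hölder's inequality $|u|_q\le|u|_1^{2/q-1}|u|_2^{2-2/q}$ gives (3.4). ∎

*Proof of Theorem 5.1.* Condition (A.1) holds for every $s$, because $A_0\mu_j\le\gamma\lambda_j$ for all $j$. Moreover,

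$$
\Lambda^2\ge s\lambda_s^2\ge\frac{A_0^2\sigma^2s\log(2p/s)}{\gamma^2n},
$$

so $(1+\gamma+\tau)^2R_\tau^2\le C'_\tau(s)\Lambda^2$. Proposition A.1 now yields (5.1) and (5.2) whenever their right-hand sides are finite. ∎

## Appendix C. Proof for the adaptive Lasso

*Proof of Theorem 4.1.* The function $k\mapsto\lambda(k)\sqrt k$ increases on $[1,p]$. For $2\le k\le2s_*$ we have $\log(2ep/k)\ge2+\log2$, hence $\lambda^2(k/2)\le\frac43\lambda^2(k)$. It follows that

$$
\lambda(k/2)\le\tfrac76\lambda(k),\qquad w(k/2)\le\tfrac56w(k).
$$

We work on $\Omega(\delta_0)$ with $\delta_0=(s/(2ep))^s$, so that $2A_0\nu(\delta_0)=\lambda(s)\sqrt s$. Let $k\in[s,2s_*]$ be even and let $l\in\{k/2,k\}$. Apply (3.3) to $\hat\beta_l$ with sparsity $k$, $\gamma=1/2$ and $\tau=0$. Since $\lambda(s)\sqrt s\le\lambda(l)\sqrt k$ and $\theta_*\le\theta(k,3)\le1$, we obtain

$$
\|X(\hat\beta_l-\beta^*)\|_n\le\frac{3\lambda(l)\sqrt k}{2\theta_*}\le w(k). \tag{C.1}
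$$

Let $k_0$ be the smallest of $2,4,8,\dots$ that is at least $s$. Then $k_0\le2s$, and $k_1=\min(k_0,\bar k)$ belongs to $\{k_0/2,k_0\}$. By (C.1), every $k\in\mathcal K$ with $k\ge k_0$ is accepted. Thus $\hat k\le k_1$, and in particular $\hat s\le s$.

Every $k\in\mathcal K$ above $\hat k$ is accepted by definition of $\hat k$. The triangle inequality and (C.1) then give

$$
\|X(\tilde\beta-\beta^*)\|_n\le\|X(\hat\beta_{k_1}-\beta^*)\|_n+2\sum_{k\in\mathcal K,\ \hat k<k\le k_1}w(k)\le13\,w(k_0)\le13\sqrt2\,w(s).
$$

Finally, $13\sqrt2<19$, and Theorem 3.1 bounds the probability of $\Omega(\delta_0)$. ∎

## Appendix D. Control of the stochastic error

The next proposition takes the place of Gaussian concentration.

**Proposition D.1.** *Let $K\subseteq\mathbb R^n$ be a closed convex set containing $0$, and let $d(r)$ be the Euclidean distance from $r$ to $K$. Assume that some random vector $\zeta$ satisfies*

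$$
\mathbb E\exp\big(\bar r^T\zeta-|\zeta|_2^2/2\big)\ge3\qquad\text{for every boundary point }\bar r\text{ of }K. \tag{D.1}
$$

*If $z$ is a random vector with $\mathbb Ee^{v^Tz}\le e^{|v|_2^2/2}$ for all $v$, then*

$$
\mathbb E\big[e^{d^2(z)/2}\,\mathbf 1_{\{z\notin K\}}\big]\le1/2 .
$$

*Proof.* Define

$$
\varphi(r)=e^{-|r|_2^2/2},\qquad h(r)=e^{d^2(r)/2}\varphi(r),\qquad (Tg)(r)=\mathbb E\,g(r-\zeta).
$$

We have $h=\varphi$ on $K$, and $h\le1$ everywhere because $0\in K$.

Let $r\notin K$ and let $\bar r$ be its projection on $K$, which is a boundary point. For $v\in K$ we have $(r-\bar r)^T(\bar r-v)\ge0$, so

$$
|r-\zeta-v|_2^2=|(r-\bar r)+(\bar r-v-\zeta)|_2^2\ge d^2(r)-2(r-\bar r)^T\zeta .
$$

Minimize over $v\in K$, subtract $|r-\zeta|_2^2$, divide by 2 and exponentiate. This gives

$$
h(r-\zeta)\ge h(r)\exp\big(\bar r^T\zeta-|\zeta|_2^2/2\big).
$$

By (D.1), $h\le\frac13Th$ outside $K$. Consequently $h\le\varphi+\frac13Th$ on all of $\mathbb R^n$.

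Iterate the last inequality. The remainder after $m$ steps is $3^{-m}T^mh\le3^{-m}$, so $h\le\sum_{k\ge0}3^{-k}T^k\varphi$. Outside $K$, it follows that

$$
h\le\tfrac13Th\le\sum_{k\ge1}3^{-k}T^k\varphi .
$$

Now $T^k\varphi(r)=\mathbb E\varphi(r-S_k)$, where $S_k$ is a sum of $k$ independent copies of $\zeta$. Dividing by $\varphi(r)$ gives

$$
e^{d^2(r)/2}\,\mathbf 1_{\{r\notin K\}}\le\sum_{k\ge1}3^{-k}\,\mathbb E\exp\big(r^TS_k-|S_k|_2^2/2\big),
$$

which is (1.1). Take $r=z$, independent of the $S_k$, and integrate in $z$ first. The right-hand side has expectation at most $\sum_{k\ge1}3^{-k}=1/2$. ∎

*Proof of Theorem 3.1.* Put $z=\xi/\sigma$ and $x_j=Xe_j/\sqrt n$, so that $|x_j|_2\le1$. The set

$$
K=\Big\{r\in\mathbb R^n:\ \sum_{j=1}^p\exp\big(\tfrac38(x_j^Tr)^2\big)\le6p\Big\}
$$

is closed and convex, and it contains $0$. Let $\zeta=\eta x_J$, where $\eta\sim\mathcal N(0,3)$ and $J$ is uniform on $\{1,\dots,p\}$, independent of $\eta$. Completing the square gives $\mathbb Ee^{t\eta-\eta^2/2}=\frac12e^{3t^2/8}$ for all real $t$. Hence, at every boundary point $\bar r$ of $K$,

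$$
\mathbb E\exp\big(\bar r^T\zeta-|\zeta|_2^2/2\big)\ge\frac1{2p}\sum_{j=1}^p\exp\big(\tfrac38(x_j^T\bar r)^2\big)=3 .
$$

By Proposition D.1 and Markov's inequality, $d(z)\le\sqrt{2\log(1/\delta)}$ with probability at least $1-\delta/2$.

Let $\bar z$ be the projection of $z$ on $K$, and put $g_j=x_j^T\bar z$. Since $\bar z\in K$,

$$
\exp\big(\tfrac38(g_j^\sharp)^2\big)\le6p/j\le(2p/j)^3,
$$

so $g_j^\sharp\le2\sqrt2\sqrt{\log(2p/j)}$ for every $j$. For any $u\in\mathbb R^p$, the vector $\sum_ju_jx_j$ has Euclidean norm $\|Xu\|_n$. Splitting $z=\bar z+(z-\bar z)$, we get

$$
\tfrac1n\xi^TXu=\frac\sigma{\sqrt n}\Big(g^Tu+(z-\bar z)^T\sum_ju_jx_j\Big)\le2\sqrt2\,N(u)+\frac{\sigma\,d(z)}{\sqrt n}\|Xu\|_n .
$$

This proves (3.1). For the last assertion, take $\delta=\delta_0^3$ and note that $2\sqrt2+\sqrt6<4+\sqrt2$. ∎

## References

[1] P. C. Bellec, G. Lecué and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46(6B):3603–3642, 2018. Numbering follows arXiv:1605.08651.

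[2] P. C. Bellec, G. Lecué and A. B. Tsybakov. Towards the study of least squares estimators with convex penalty. arXiv:1701.09120, 2017.

[3] P. C. Bellec and A. B. Tsybakov. Bounds on the prediction error of penalized least squares estimators with convex penalty. arXiv:1609.06675, 2016.

[4] P. J. Bickel, Y. Ritov and A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37(4):1705–1732, 2009.

[5] M. Bogdan, E. van den Berg, C. Sabatti, W. Su and E. J. Candès. SLOPE—adaptive variable selection via convex optimization. *Ann. Appl. Stat.* 9(3):1103–1140, 2015.

[6] N. Dexheimer and C. Strauch. On Lasso and Slope drift estimators for Lévy-driven Ornstein–Uhlenbeck processes. arXiv:2205.07813, 2022.

[7] R. van Handel. On the subgaussian comparison theorem. arXiv:2512.18588, 2025.

[8] V. Koltchinskii, K. Lounici and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39(5):2302–2329, 2011.

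[9] G. Lecué and S. Mendelson. Regularization and the small-ball method I: sparse recovery. *Ann. Statist.* 46(2):611–641, 2018.

[10] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[11] B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.* 1(2):188–197, 1991.

[12] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–1981.

[13] H. Robbins. Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* 41(5):1397–1409, 1970.

[14] A. Song and M. Talagrand. A very short proof of the subgaussian convex-order comparison theorem. arXiv:2610.07876, 2026.

[15] W. Su and E. J. Candès. SLOPE is adaptive to unknown sparsity and asymptotically minimax. *Ann. Statist.* 44(3):1038–1068, 2016.

[16] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
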